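# Flat-top bright solitary waves of the perturbed cubic-quintic Schrödinger equation: existence and stability

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Bright solitary waves which bifurcate from the kink cycle of the cubic-quintic Schrödinger equation under a Ginzburg-Landau perturbation of size $\epsilon$ are studied. Kapitula constructed such waves with width of order $1/\epsilon$ and left their stability open. Here they are constructed for all half-widths between $\ln^2\epsilon$ and an arbitrary multiple of $\epsilon^{-2}$, and their stability is determined. Waves of width $o(\epsilon^{-2})$ are nonlinearly stable if the background is damped and the kink has net gain. They are unstable if either sign is reversed. At widths of order $\epsilon^{-2}$ stability is decided by an explicit characteristic function. For weak spectral filtering this function yields a window of oscillatory instability, with stable waves on both sides.

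## 1. Introduction

A light pulse in a fiber with a saturating refractive index and weak gain and loss is modelled by

$$iA_t=(1+i\epsilon a)A_{xx}+i\epsilon\sigma A+(1+i\epsilon d_1)|A|^2A+(\alpha+i\epsilon d_2)|A|^4A,\tag{1.1}$$

where $\alpha<0$, $a>0$ and $0<\epsilon\ll1$. At $\epsilon=0$ there is a kink joining $A=0$ to the amplitude $A_0=(-3/(4\alpha))^{1/2}$. The kink and its mirror image form a heteroclinic cycle.

Kapitula [4] proved that bright solitary waves bifurcate from this cycle when $\sigma+d_1A_0^2+d_2A_0^4$ is of order $\epsilon$ and has the appropriate sign. These waves have a flat top of width $O(1/\epsilon)$. They were sought as candidates for stable pulses, but the evidence for stability cited in [4] is numerical [12].

Later stability results near the Schrödinger limit concern waves of bounded width. Kapitula [5] located the $O(\epsilon)$ eigenvalues of a fixed soliton, and Kapitula and Sandstede [6] treated eigenvalues which leave the essential spectrum. Holmer, Kevrekidis and Pelinovsky [3] proved orbital stability of the kink at $\epsilon=0$.

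The picture of a wide pulse as a bound pair of fronts goes back to the formal work in [2], [7] and [10]. Rigorous results on wide pulses, such as [8] and [11], rely on dissipation of order one. In (1.1) the dissipation vanishes while the width diverges, so an unbounded number of weakly damped modes must be controlled at once. The goal of this paper is to do so, on a much larger family of waves than that of [4].

The substitution $\bar A=A_0u(A_0x/2,A_0^2t/4)$ turns (1.1) into

$$u_t=(i+\epsilon a)u_{xx}+i(4|u|^2-3|u|^4)u+\epsilon g(|u|^2)u,\tag{1.2}$$

$$g(\rho)=4A_0^{-2}(\sigma+d_1A_0^2\rho+d_2A_0^4\rho^2)=g_0+\gamma(1-\rho)+d(1-\rho)^2 .$$

The numbers $a,\gamma,d$ are fixed, while $g_0$ is small and may depend on $\epsilon$. Set

$$\sigma_0=\gamma+d,\qquad m=\frac{2\gamma+d-a}4,\qquad n=\frac{\gamma+d+a}2,\qquad b=\frac\gamma2-a,$$

$$\omega_2=a\Big(\frac\gamma2+\frac d3\Big)-\frac{m^2+mn+n^2}3,\qquad \delta=g_0+\frac{\gamma\omega_2}2\epsilon^2 .$$

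Here $\sigma_0$ is the limiting linear gain and $m$ is the net gain of the kink. It is assumed throughout that $m\ne0$. The squared modulus of the kink and the logarithmic derivative of the kink are

$$\rho_0(x)=\frac{3e^{2x}}{1+3e^{2x}},\qquad s_0=1-\rho_0 .$$

**Definition 1.1.** A *pulse* is a solution $e^{i\omega t}U(x)$ of (1.2) such that $U$ has no zeros, decays at infinity, and is even about a point $x=L$. Write $\rho=|U|^2$ and $U'/U=s+ik$. A sequence of pulses with $\epsilon\to0$ is *flat-top* if $\rho(0)=3/4$, $g_0\to0$, $\omega\to1$, and

$$\sup_{x\le L}(|\rho-\rho_0|+|s-s_0|)\to0,\qquad |k|\le C\epsilon,\qquad \tfrac12\ln^2\epsilon\le L\le C\epsilon^{-2}.$$

For $\tau\ge0$ there is a unique constant $\kappa=\kappa(\tau)$ for which

$$K_\tau'=\kappa+\tau bK_\tau^2,\qquad K_\tau(0)=m,\qquad K_\tau(1)=0\tag{1.3}$$

has a solution. It is continuous in $\tau$, and $mK_\tau'<0$ on $[0,1]$. If $\tau b=0$, then $K_\tau=m(1-X)$. Otherwise

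$$K_\tau(X)=\frac{\theta}{\tau b}\tanh\theta(1-X),\qquad \kappa=-\frac{\theta^2}{\tau b},\qquad\theta\tanh\theta=\tau bm,$$

with $\theta>0$ or $\theta\in i(0,\pi/2)$.

**Theorem 1.2.** *Fix $T>0$. Let $\epsilon\to0$, $\ln^2\epsilon\le L_0\le T\epsilon^{-2}$ and $\delta=\kappa(\epsilon^2L_0)/L_0$. Then for small $\epsilon$ there are pulses, forming a flat-top sequence, with*

$$L/L_0\to1,\qquad\omega=1+\omega_2\epsilon^2+o(\epsilon^2).$$

*Conversely, every flat-top sequence satisfies $\delta L-\kappa(\epsilon^2L)\to0$.*

**Remark 1.3.** Since $-\kappa/(\tau m)=bm/\tanh^2\theta$ for $\tau b\neq0$, the theorem provides a pulse whenever

$$\epsilon^2(\max\{bm,0\}+c_0)\le-\delta/m\le\tfrac12\ln^{-2}\epsilon,$$

for any fixed $c_0>0$. By the converse, the constant $\max\{bm,0\}$ cannot be lowered for flat-top sequences. The regime of [4] is the slice $|\delta|\asymp\epsilon$.

For $\Lambda\in\mathbf C$ let $\Phi$ solve

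$$\Phi''-2\tau bK_\tau\Phi'=\frac{\tau\gamma\Lambda}2\Phi,\qquad\Phi(0)=m-\frac a2,\qquad\Phi'(0)=K_\tau'(0)-\frac\Lambda2,\tag{1.4}$$

and define the entire functions

$$D_e(\Lambda)=\Phi'(1),\qquad D_o(\Lambda)=\Phi(1).$$

A pulse is called *stable* if every solution starting sufficiently close to $U$ in $H^1(\mathbf R)$ converges exponentially in $H^1$ to a translate and phase rotation of the pulse. It is called *unstable* if the linearization has spectrum in the open right half-plane.

**Theorem 1.4.** *Consider a flat-top sequence with $\epsilon^2L\to\tau$. For small $\epsilon$ the following hold.*

*(a) If $\sigma_0>0$ or $m<0$, the pulse is unstable.*

*(b) If $\sigma_0<0<m$, the pulse is stable when $D_e$ has no zero with $\operatorname{Re}\Lambda\ge0$. It is unstable when $D_e$ has a zero with $\operatorname{Re}\Lambda>0$.*

*(c) If $\sigma_0<0<m$, the pulse is stable provided that*

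$$\tau bm\le1\qquad\text{or}\qquad 4bm\le11a(a-\sigma_0).$$

The restrictions in (c) cannot simply be dropped.

**Theorem 1.5.** *Let $\gamma+d<0<2\gamma+d$. For each sufficiently large $\theta$ there is an $a_0>0$ with the following property. If $0<a<a_0$ and $\tau=\theta\tanh\theta/(bm)$, then for small $\epsilon$ the pulses have a pair of non-real eigenvalues with positive real part. For the same $a$, the pulses are stable if $\tau$ is sufficiently small or sufficiently large.*

In the notation of [4], where $\tilde d_1=d_1-a$ and $\tilde d_2=d_2-\alpha a$, one has

$$g_0=-4\epsilon\tilde\sigma/A_0^2,\qquad \tilde d_1+\tfrac32A_0^2\tilde d_2=-m/2 .$$

The one-pulses of [4] exist for $m\tilde\sigma>0$ and are flat-top with $\tau=0$. Theorem 1.2 recovers them without discarding the $O(\epsilon^2)$ terms of the profile equation.

**Corollary 1.6.** *Let $\sigma_0\ne0$ and let $\tilde\sigma$ be fixed with $m\tilde\sigma>0$. For small $\epsilon$ these waves are stable if and only if*

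$$\sigma<0\qquad\text{and}\qquad\tilde d_1+\tfrac32A_0^2\tilde d_2<0 .$$

*The linearization of (1.2) has eigenvalues $(2+o(1))\epsilon g_0$ and $(a/m+o(1))\epsilon g_0$.*

**Remark 1.7.** Oscillatory instabilities of pulses have been predicted from finite-dimensional approximations [13]. Theorem 1.5 establishes one for the PDE, but no periodic orbit is constructed. The multi-bump and dark waves of [4] are not treated here.

Section 2 derives the equations and two exact identities, and Section 3 describes the profile. Section 4 shows that eigenvalues in the right half-plane must be $o(\epsilon)$, and Section 5 reduces such eigenvalues to (1.4). The theorems are proved in Section 6.

## 2. Setup of equations

All limits are taken along sequences with $\epsilon\to0$, and subsequences are extracted without comment. The constants $C$ and $c_0$ are positive and independent of $\epsilon$.

Set $\beta=\epsilon a$, $\Omega=\omega-1$, $P_0(\rho)=(1-\rho)(1-3\rho)$, and

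$$q=\frac{g+a(P_0+\Omega)}{1+\beta^2},\qquad Q=\epsilon q,\qquad P=P_0+\Omega-\beta Q .$$

A pulse solves $U''=(P+iQ)U$. On $(-\infty,L]$ this reads

$$\rho'=2s\rho,\qquad s'+s^2-k^2=P(\rho),\qquad k'+2sk=Q(\rho),\qquad s(L)=k(L)=0.\tag{2.1}$$

Write $\langle f_1,f_2\rangle=\int_{-\infty}^L\rho f_1\bar f_2\,dx$. The subscripts $-$ and $+$ restrict this product and its norm to $(-\infty,0]$ and $[0,L]$.

Perturb $U$ to $U(1+\eta+i\varphi)$, linearize, and denote the eigenvalue by $(1+\beta^2)\lambda$. The positive factor plays no role, and $\lambda$ will itself be called the eigenvalue. With $\mathcal A=\partial^2+2s\partial-2\rho P_\rho$ one finds

$$\begin{aligned}\mathcal A\eta&=2k\varphi'+\lambda(\varphi+\beta\eta),\\ \varphi''+2s\varphi'&=-2k\eta'+2\rho Q_\rho\eta+\lambda(\beta\varphi-\eta).\end{aligned}\tag{2.2}$$

The functions $\eta,\varphi$ and their first two derivatives lie in $L^2(\rho\,dx)$. Even eigenfunctions have $\eta'=\varphi'=0$ at $L$, and odd ones have $\eta=\varphi=0$ there. For $\lambda=0$ the symmetries give the even solution $(0,1)$ and the odd solution $(s,k)$. In particular, $\mathcal As=2kk'$.

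For small $\lambda$ the translation mode must be split off. Write

$$(\eta,\varphi)=c(s,k)+(\xi,\varphi_1),\qquad \xi(0)=0,$$

and put $V=\lambda c$, $\psi=\varphi_1'$, $h=\lambda\varphi_1$. Then

$$\begin{aligned}\mathcal A\xi&=h+k(2\psi+V)+\beta(\lambda\xi+Vs),\\ \psi'+2s\psi+Vs&=J:=-2k\xi'+(2\rho Q_\rho-\lambda)\xi+\beta(h+Vk),\\ h'&=\lambda\psi,\end{aligned}\tag{2.3}$$

with boundary conditions

$$\text{odd: }\ \xi(L)=h(L)=0;\qquad\text{even: }\ V=\lambda c,\quad\xi'(L)=-cs'(L),\quad\psi(L)=-ck'(L).\tag{2.4}$$

**Proposition 2.1.** *If $\lambda\ne0$ is an eigenvalue, or if $\lambda=0$ has algebraic multiplicity greater than two, then (2.3)–(2.4) has a solution $(\xi,\psi,h,V)\ne0$.*

**Proof:** Only $\lambda=0$ needs comment. In that case some even or odd function outside the span of the symmetry modes is mapped into that span. If it is even, its image is a multiple of $(0,1)$, which gives (2.3) with constant $h$ and $V=0$. If it is odd, its image is a multiple of $(s,k)$, which gives (2.3) with $h=0$. The solution is nonzero because the function lies outside the span. ∎

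**Proposition 2.2.** *Solutions of (2.3) satisfy*

$$\langle h+k(2\psi+V)+\beta(\lambda\xi+Vs),s\rangle=2\langle\xi,kk'\rangle-(\rho\xi s')(L).\tag{2.5}$$

*Let $w=q+\rho q_\rho$ and $\mathfrak a(\eta)=\|\eta'\|^2+2\langle\rho P_\rho\eta,\eta\rangle$. Eigenfunctions satisfy*

$$(\operatorname{Re}\lambda)\,\mathcal E+\epsilon\mathcal D=0,\tag{2.6}$$

*where*

$$\mathcal E=\mathfrak a(\eta)+\|\varphi'\|^2+4\operatorname{Re}\langle k\varphi',\eta\rangle,\qquad\mathcal D=a(\|\lambda\eta\|^2+\|\lambda\varphi\|^2)+2\operatorname{Re}\langle w\eta,\lambda\varphi\rangle .$$

**Proof:** For (2.5), pair the first equation of (2.3) with $s$ and use $\mathcal As=2kk'$. For (2.6), pair the equations (2.2) with $\lambda\eta$ and $\lambda\varphi$, and add the real parts. The terms $|\lambda|^2\operatorname{Re}\langle\varphi,\eta\rangle$ cancel. Since $(\rho k)'=\rho Q$ and $k(L)=0$,

$$-\langle k\eta',\varphi\rangle=\langle Q\eta,\varphi\rangle+\overline{\langle k\varphi',\eta\rangle},$$

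which gives the remaining terms. ∎

Finally, integration by parts gives

$$\operatorname{Re}\langle f',f\rangle_-=\tfrac12\rho(0)|f(0)|^2-\langle sf,f\rangle_- .\tag{2.7}$$

For a flat-top sequence $s\ge1/5$ on $x\le0$. Hence the Hardy inequalities

$$\|f\|_-\le C\|f'+2sf\|_-,\qquad\|f\|_-\le C(|f(0)|+\|f'\|_-)\tag{2.8}$$

hold.

## 3. The profile

### 3.1 Flow near the kink

Let $\mathcal A_0=\partial^2+2s_0\partial-2\rho_0P_0'(\rho_0)$, so that $\mathcal A_0s_0=0$. On $x\ge0$ one has $0<s_0\le1/4$ and $2\rho_0P_0'(\rho_0)\ge3/4$, so the maximum principle applies there. For $0\le\vartheta\le1/10$ put

$$|F|_\vartheta=\sup_{x\le L}e^{-\vartheta\max(x,0)}|F|,\qquad[y]_\vartheta=|y'|_\vartheta+\sup_{[0,L]}e^{-\vartheta x}|y| .$$

**Lemma 3.1.** *For large $L$ the problem $\mathcal A_0y=F+\Omega$, $y(0)=0$, $y'(L)=y_L$, has a unique solution $(y,\Omega)$ with $y'$ bounded. Uniformly in $L$ and $\vartheta$,*

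$$|\Omega|+[y]_\vartheta\le C(|F|_\vartheta+|y_L|),\qquad\Omega=-2\int_{-\infty}^L\rho_0s_0F\,dx+O(e^{-L})(|F|_\vartheta+|y_L|).$$

**Proof:** First fix $\Omega$. On $x\le0$ the solution is $y=s_0z$, where $z(0)=0$ and

$$\rho_0s_0^2z'=\int_{-\infty}^x\rho_0s_0(F+\Omega).$$

On $[0,L]$ use the maximum principle with the barriers $e^{\vartheta x}$ and $e^{(x-L)/2}$, and estimate $y'$ from the equation. This gives $[y]_\vartheta\le C(|F|_\vartheta+|\Omega|+|y_L|)$.

By Green's identity, the derivatives of the two pieces agree at $0$ exactly when

$$\int_{-\infty}^L\rho_0s_0(F+\Omega)=\rho_0(s_0y'-s_0'y)\big|_{x=L}.$$

The right side is $O(e^{-2L})(|y_L|+|y(L)|)$, and $\int_{-\infty}^L\rho_0s_0=\rho_0(L)/2$. This determines $\Omega$ as stated. ∎

**Lemma 3.2.** *Let $Y$ and $F=\mathcal A_0Y$ be uniformly bounded on $[0,L]$. Suppose that $x_\epsilon\to\infty$ and that $F(x_\epsilon+\cdot)$ tends locally uniformly to a constant $F_\infty$. Suppose also that $L-x_\epsilon\to\infty$ or $Y'(L)\to0$. Then $Y(x_\epsilon)\to-F_\infty/4$ and $Y'(x_\epsilon)\to0$. The same is true for the operator $\mathcal A$ of a flat-top sequence.*

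**Proof:** Any limit of $Y(x_\epsilon+\cdot)$ is a bounded solution of $Y''-4Y=F_\infty$, either on the line or on a half-line with a Neumann condition. It is therefore constant. ∎

Set $\rho=\rho_0e^{2y}$, $s=s_0+y'$ and $k=\epsilon K$. Fix $M>\max\{|m|,|n|\}$, and let $K^\flat$ denote $K$ clipped to $[-M,M]$. If $|K|\le M$, then (2.1), without the condition $k(L)=0$, becomes

$$\mathcal A_0y=\Omega+\epsilon^2\big((K^\flat)^2-aq(\rho)\big)+\mathcal N(y),\qquad y(0)=0,\quad y'(L)=-s_0(L),\tag{3.1}$$

$$K(x)=\frac1{\rho(x)}\int_{-\infty}^x\rho\,q(\rho).\tag{3.2}$$

Here

$$\mathcal N(y)=P_0(\rho)-P_0(\rho_0)-2\rho_0P_0'(\rho_0)y-y'^2,$$

which is $O([y]_0^2)$ for small $[y]_0$.

**Lemma 3.3.** *Let $\frac12\ln^2\epsilon\le L\le C\epsilon^{-2}$ and $|g_0|L\le C$. For small $\epsilon$, (3.1)–(3.2) has a unique solution with $[y]_0+|\Omega|=O(\epsilon^2)$. The function $K$ is uniformly bounded, and $K(L)$ is continuous in $L$.*

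**Proof:** Note that $s_0(L)=o(\epsilon^2)$. Given $K$, Lemma 3.1 and the contraction principle solve (3.1) with $[y]_0+|\Omega|\le C\epsilon^2$. For the differences $\Delta$ between two such solutions, the same lemma gives

$$[\Delta y]_\vartheta+|\Delta\Omega|\le C\epsilon^2|\Delta K|_\vartheta,$$

with $C$ independent of $\vartheta$.

Let $\mathcal TK$ be the resulting right side of (3.2). On $[0,L]$,

$$q=g_0+O(e^{-2x}+\epsilon^2),\tag{3.3}$$

so $\mathcal TK$ is uniformly bounded. To estimate differences, use $\rho(x')/\rho(x)=\exp(-2\int_{x'}^xs)$ for $x\le0$, and $\int_0^xe^{\vartheta x'}dx'\le e^{\vartheta x}/\vartheta$ for $x\ge0$. This gives

$$|\Delta\mathcal TK|_\vartheta\le C(1+\vartheta^{-1})\epsilon^2|\Delta K|_\vartheta .$$

Thus $\mathcal T$ is a contraction when $\vartheta$ is a large multiple of $\epsilon^2$. Continuity in $L$ follows from uniqueness and the Arzelà-Ascoli theorem. ∎

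### 3.2 Flow along the plateau

**Lemma 3.4.** *In the setting of Lemma 3.3 let $\epsilon^2L\to\tau$ and $\delta L\to\hat\kappa$. Let $\hat K$ solve*

$$\hat K'=\hat\kappa+\tau b(\hat K^\flat)^2,\qquad\hat K(0)=m .$$

*Then $\Omega/\epsilon^2\to\omega_2$, and $K\to K_*:=n+(m-n)\rho_0$ uniformly on each $(-\infty,x_1]$. Along points $x\to\infty$ of $[0,L]$ one has $K(x)-\hat K(x/L)\to0$. In addition, $Lq(\rho(L))\to\hat K'(1)$.*

**Proof:** The function $q(\rho)$ converges uniformly to

$$q_*=(1-\rho_0)\big(\gamma+d(1-\rho_0)+a(1-3\rho_0)\big).$$

Substituting $dx=d\rho_0/(2\rho_0s_0)$ in (3.2) gives $K\to K_*$. Lemma 3.1 then yields

$$\Omega/\epsilon^2\to\int_0^1(aq_*-K_*^2)\,d\rho_0=\omega_2 .$$

Along points $x\to\infty$ one has $q\to0$ and $K'=q-2sK\to0$. Lemma 3.2, applied to $y/\epsilon^2$, gives

$$y=-\tfrac14\epsilon^2\big(\omega_2+(K^\flat)^2+o(1)\big).$$

Moreover,

$$1-\rho=-2y+O(e^{-2x}+\epsilon^4),\qquad q=g_0+2b(1-\rho)+a\Omega+O(e^{-2x})+o(\epsilon^2).$$

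Since $a+b=\gamma/2$, it follows that

$$q=\delta+\epsilon^2b(K^\flat)^2+o(\epsilon^2)+O(e^{-2x}).$$

Insert this in $(\rho K)'=\rho q$ and integrate from a fixed $x_1$. Let $\epsilon\to0$ and then $x_1\to\infty$, noting that $K_*(+\infty)=m$. Gronwall's inequality in the variable $x/L$ gives the remaining assertions. ∎

**Corollary 3.5.** *For a flat-top sequence with $\epsilon^2L\to\tau$, the conclusions of Lemma 3.4 hold with $\hat\kappa=\kappa(\tau)$ and $\hat K=K_\tau$. In particular, $Lk'(L)/\epsilon\to\kappa\ne0$. On $[0,L]$,*

$$|Q|+|k'|\le C\epsilon(e^{-x/2}+L^{-1}),\qquad|s|+|s'|\le C(e^{-x/2}+\epsilon^2L^{-1}).\tag{3.4}$$

**Proof:** Take $M>\sup|K|$. The pulse solves (3.1)–(3.2) with $[y]_0\to0$, so Lemma 3.1 gives $[y]_0+|\Omega|=O(\epsilon^2)$. Then (3.3) and $K(L)=0$ give $g_0L=O(1)$. Lemma 3.4 applies and $\hat K(1)=0$, which identifies $\hat\kappa$ and $\hat K$.

The first bound in (3.4) follows from (3.3) and (2.1). For the second, apply the maximum principle to $\mathcal As=2kk'$, $s(L)=0$, with the barriers $e^{-x/2}$ and $1$. ∎

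The following consequences will be used repeatedly:

$$\|s\|^2\to\tfrac14,\qquad\|k\|\le C,\qquad\|k'\|+\|Q-Q(\rho(L))\|\le C\epsilon,\qquad|s'(L)|\le C\epsilon^2/L .$$

Furthermore, up to errors $O(e^{-|x|/2})+o(1)$,

$$(s,\,2\rho P_\rho,\,w)=\begin{cases}(1,\,0,\,\sigma_0+a),&x\le0,\\(0,\,4,\,-2b),&0\le x\le L.\end{cases}\tag{3.5}$$

## 4. Eigenvalues away from $\lambda=0$

The positivity argument in the next lemma is that of Collot, Germain and Pacherie [1] for ground states, adapted to a kink.

**Lemma 4.1.** *Let $\epsilon=0$ and $(\rho,s,k)=(\rho_0,s_0,0)$. If $\lambda\ne0$ and $\operatorname{Re}\lambda\ge0$, then (2.2) has no nonzero solution on $\mathbf R$ in $H^2(\rho_0dx)$.*

**Proof:** Since $s_0>0$ and $\mathcal A_0s_0=0$, the form $\mathfrak a$ is nonnegative. If $\operatorname{Re}\lambda>0$, then (2.6) gives $\varphi'=0$. Hence $\varphi=0$, and then $\eta=0$.

By conjugation it remains to take $\lambda=i\nu$ with $\nu>0$. Setting $\eta=s_0z$ and $\varphi=-iv$ gives the real system

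$$(\rho_0s_0^2z')'=\nu\rho_0s_0v,\qquad(\rho_0v')'=\nu\rho_0s_0z .$$

At $+\infty$ the coefficients of (2.2) converge exponentially. The spatial exponents are a simple imaginary pair and $\pm\mu$, where $\mu^2=2+\sqrt{4+\nu^2}$. By Levinson's theorem, a square integrable solution is a multiple of the real solution with $(\eta,v)\sim e^{-\mu x}(\mu^2/\nu,1)$.

Because $\mu>2$, this solution has $z,v>0$ and $z',v'<0$ for large $x$. The system preserves these four signs as $x$ decreases, and $\rho_0v'$ is increasing. Thus $\rho_0v'\le-c_0$ on $x\le0$, so $v'\notin L^2(\rho_0dx)$. ∎

For the rest of this section let $\sigma_0<0<m$. Then $\gamma=4m+a-\sigma_0>0$.

**Lemma 4.2.** *Let $Y$ be bounded in $H^2(0,L)$ and let $G=Y''-4Y+o(1)$ in $L^2(0,L)$. Suppose that $Y'\bar Y\to0$ at both endpoints. Put $B=\int_0^L(|Y'|^2+4|Y|^2)$. Then, with unweighted norms on $(0,L)$,*

$$a\|G\|^2-4b\operatorname{Re}\langle Y,G\rangle\ge c_0(\|G\|^2+B)+o(1).$$

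**Proof:** Integration by parts gives $-\operatorname{Re}\langle Y,G\rangle=B+o(1)$. The Cauchy-Schwarz inequality then gives $\|G\|^2\ge4B+o(1)$. Now use $a>0$ and $a+b=\gamma/2>0$. ∎

**Lemma 4.3.** *Along a flat-top sequence, eigenvalues with $\operatorname{Re}\lambda\ge0$ satisfy $\lambda=o(\epsilon)$.*

**Proof:** Three possibilities must be excluded.

*Case 1: $|\lambda|\to\infty$.* Normalize $\|\eta\|^2+\|\varphi\|^2=1$. Pair the equations (2.2) with $\varphi$ and $\eta$ respectively, and subtract. This gives

$$|\lambda|\le C(1+\|\eta'\|^2+\|\varphi'\|^2),$$

so $\mathcal E\to+\infty$. Also $\mathcal D\ge a|\lambda|^2-C|\lambda|>0$. This contradicts (2.6).

*Case 2: $\lambda$ has a finite nonzero limit.* Use the same normalization. By (2.2), $\eta$ and $\varphi$ are bounded in $H^2(\rho\,dx)$. By Lemma 4.1 they tend to zero in $C^1_{loc}$. The coefficients may therefore be replaced by the constants in (3.5), and boundary terms at $x=0$ are $o(1)$.

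With $B=\|\eta'\|_+^2+4\|\eta\|_+^2$ one has

$$\mathcal E=B+\|\eta'\|_-^2+\|\varphi'\|^2+o(1).$$

If this tended to zero, then $\eta,\eta',\varphi'\to0$ by (2.8). Pairing the first equation with $\varphi$ would give $\varphi\to0$, contrary to the normalization. Thus $\mathcal E\ge c_0$, and (2.6) gives $\operatorname{Re}\lambda=O(\epsilon)$ and $\mathcal D\le0$.

On $[0,L]$ one has $\lambda\varphi=\eta''-4\eta+o(1)$. By Lemma 4.2, this interval contributes at least $c_0(\|\varphi\|_+^2+B)+o(1)$ to $\mathcal D$.

On $x\le0$ the equations give

$$-\operatorname{Re}\langle\eta,\lambda\varphi\rangle_-=\|\eta'\|_-^2+o(1),\qquad\operatorname{Re}\langle\lambda\eta,\varphi\rangle_-=\|\varphi'\|_-^2+o(1).$$

Since $\operatorname{Re}\lambda\to0$, these two quantities differ by $o(1)$. By (2.7) and (3.5),

$$\|\eta\|_-\le\|\eta'\|_-+o(1),\qquad\|\varphi\|_-\le\|\varphi'\|_-+o(1).$$

The Cauchy-Schwarz inequality then shows that both $\|\lambda\varphi\|_-^2$ and $\|\lambda\eta\|_-^2$ are at least $\|\eta'\|_-^2+o(1)$. The contribution of $x\le0$ to $\mathcal D$ is therefore at least

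$$\big(2a-2(\sigma_0+a)\big)\|\eta'\|_-^2+o(1)=-2\sigma_0\|\eta'\|_-^2+o(1).$$

Now $\mathcal D\le0$ forces $\eta,\varphi\to0$, a contradiction.

*Case 3: $\lambda\to0$ and $|\lambda|\ge c_0\epsilon$.* Use (2.3), normalized by

$$\|\xi\|^2+\|\xi'\|^2+\|\psi\|^2+\|h\|^2+|V|^2=1 .$$

In any local limit $h$ is a constant in $L^2(\rho_0dx)$, so $h=0$. Next, $\rho_0(\psi+V/2)$ is constant. Integrability at $-\infty$ makes this constant zero, and integrability at $+\infty$ gives $V=0$ and $\psi=0$. Finally, $\mathcal A_0\xi=0$, $\xi(0)=0$ and integrability at $-\infty$ give $\xi=0$.

Thus all the unknowns tend to zero locally, and

$$V\to0,\qquad\epsilon c=\epsilon V/\lambda\to0 .$$

Applying (2.8) to $h$, $\psi+V/2$, $\xi'$ and $\xi$ in turn shows that their norms on $x\le0$ also tend to zero.

On $[0,L]$ one has $h=\xi''-4\xi+o(1)$. By (2.4), either $\xi(L)=h(L)=0$ or $\xi'(L)\to0$. Pairing with $h$ and using $h'=\lambda\psi$ gives $\|h\|\le4\|\xi\|+o(1)$. With $B=\|\xi'\|_+^2+4\|\xi\|_+^2$, the normalization therefore implies

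$$B+\|\psi\|^2\ge c_0 .\tag{4.1}$$

For $Y=\xi$ or $Y=s$, the sesquilinear form associated with $\mathfrak a$ satisfies

$$\mathfrak a(Y,s)=-2\langle Y,kk'\rangle+(\rho Ys')(L)=O(\epsilon^2).$$

Also $\|ck'\|\to0$ and $\langle k\varphi',\eta\rangle=O(\epsilon+\epsilon|c|)$. Hence $\mathcal E=B+\|\psi\|^2+o(1)>0$, and (2.6) gives $\mathcal D\le0$.

Next consider $\mathcal D$. One has $\|\lambda\eta\|\to0$ and $\lambda\varphi=h+Vk=h+o(1)$. The only term in which $c$ could matter is $c\langle ws,\lambda\varphi\rangle$. Put $q_L=q(\rho(L))$. Since $2\rho ws=(\rho(q-q_L))'+2q_L\rho s$,

$$2\langle ws,\lambda\varphi\rangle=2q_L\langle s,\lambda\varphi\rangle-\bar\lambda\langle q-q_L,\varphi'\rangle .$$

By (2.5), both $\langle h,s\rangle$ and $\langle\lambda\varphi,s\rangle$ are $O(\epsilon)$. Thus

$$c\langle ws,\lambda\varphi\rangle=O(\epsilon|c|+|V|)\to0 .$$

Lemma 4.2 now gives $\mathcal D\ge c_0(\|h\|^2+B)+o(1)$. Consequently $h,\xi,\xi'\to0$ and $\|J\|=o(|\lambda|)$.

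Finally, pair the second equation of (2.3) with $\varphi_1=h/\lambda$:

$$\|\psi\|^2=(\rho\psi\bar\varphi_1)(L)-\langle J,\varphi_1\rangle+V\langle s,\varphi_1\rangle .$$

The last two terms tend to zero, because $\langle s,\varphi_1\rangle=O(\epsilon/|\lambda|)=O(1)$. The boundary term vanishes in the odd case. In the even case $\psi(L)=-ck'(L)=o(1/L)$, while

$$(\rho\varphi_1)(L)=2\langle\varphi_1,s\rangle+\int_{-\infty}^L\rho\psi=O(\sqrt L).$$

Hence $\|\psi\|\to0$, contradicting (4.1). ∎

## 5. Eigenvalues near $\lambda=0$

Consider a flat-top sequence with $\epsilon^2L\to\tau$, with no sign conditions on the parameters. Let $\lambda=o(\epsilon)$ and $\Lambda=\lambda L/\epsilon$. Choose a length $\ell$ and an amplitude $H$ as follows.

- **I.** If $\Lambda$ converges, let $\ell=L$ and $H=\epsilon$.
- **II.** If $|\Lambda|\to\infty$, let $\ell=\min\{L,(\epsilon|\lambda|)^{-1/2}\}$ and $H=|\lambda|\ell$.

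In both cases

$$\ell\to\infty,\qquad H\to0,\qquad\epsilon+|\lambda|\ell\le CH,\qquad\epsilon H\ell\le C .$$

In case II one also has $\epsilon/H\to0$, because $H/\epsilon=\min\{|\Lambda|,(|\Lambda|/(\epsilon^2L))^{1/2}\}$.

Put

$$N=|V|+\sup_{[0,L]}(|\psi|+|h|/H),\qquad\|f\|_*=\|f\|_-+\sup_{[0,L]}|f| .$$

A sequence of solutions of (2.3) is called *admissible* if $\xi(L)=0$ or $|\xi'(L)|\le C\epsilon N$. Solutions of (2.4) are admissible, since in the even case $|\xi'(L)|=|\psi(L)s'(L)/k'(L)|$.

**Lemma 5.1.** *Nonzero admissible solutions have $N>0$. If $N=1$, then $\|J\|_*\le C\epsilon H$ and*

$$h(0)=-\tfrac12\epsilon aV+o(H),\qquad\psi(x)=-\tfrac12V+\int_0^xJ+O(\epsilon H)\quad\text{on }[0,L].\tag{5.1}$$

*Along points with $x\to\infty$ and $L-x\to\infty$,*

$$J=\epsilon\Big(\frac\gamma2(h+Vk)+2bk\psi\Big)+o(\epsilon H).\tag{5.2}$$

**Proof:** Put $Z=\|\xi\|_*+\|\xi'\|_*$. The first claim is that

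$$Z\le C(\|\mathcal A\xi\|_*+\epsilon N).$$

On $[0,L]$ this follows from the maximum principle and $\xi(0)=0$. On $x\le0$ write $\xi=sz$. Then $f=s^2z'$ satisfies $f'+2sf=s(\mathcal A\xi-2kk'z)$, and (2.8) applies to $f$ and $z$.

Together with (2.3) and (2.8), this gives

$$Z\le C(\|h\|_*+\epsilon\|\psi\|_*+\epsilon N),\qquad\|J\|_*\le C\epsilon(Z+\|h\|_*+\epsilon N),$$

$$\|h\|_-\le C(|h(0)|+|\lambda|\,\|\psi\|_-),\qquad\|\psi+V/2\|_-\le C\|J\|_- .$$

After the small terms are absorbed,

$$Z+\|h\|_*\le CHN,\qquad\|J\|_*\le C\epsilon HN .$$

In particular, $N=0$ forces the solution to vanish.

Let $N=1$. The second equation of (2.3) integrates to $\rho(\psi+V/2)=\int_{-\infty}^x\rho J$. Since $\rho=1+O(e^{-2x}+\epsilon^2)$ on $[0,L]$, the formula for $\psi$ follows.

Now evaluate (2.5) using (3.4). One has

$$\langle h,s\rangle=\tfrac12h(0)+O(|\lambda|+\epsilon^2H),\qquad\langle k(2\psi+V),s\rangle=O(\epsilon^2H),$$

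$$\beta V\|s\|^2=\tfrac14\epsilon aV+o(\epsilon).$$

The other terms are $o(H)$, as is $|\lambda|$. This proves the formula for $h(0)$.

At the points in question, $h/H$, $\psi$ and $k/H$ are asymptotically constant on bounded intervals. Lemma 3.2 gives

$$\xi=-\tfrac14\big(h+k(2\psi+V)\big)+o(H),\qquad\xi'=o(H).$$

Also $2\rho Q_\rho-\lambda=-4\epsilon b+o(\epsilon)$ there. Substitution in the definition of $J$ gives (5.2). ∎

In the variable $X=x/\ell$, the function $\hat h=h/H$ is uniformly Lipschitz, and so is $\psi$ up to an $o(1)$ error. Limits therefore exist locally uniformly, and they are identified by (5.1), (5.2) and dominated convergence.

**Lemma 5.2.** *In case I, admissible solutions with $N=1$ have $V$ bounded away from zero, and*

$$\frac{h(L)}{\epsilon V}-D_o(\Lambda)\to0,\qquad\frac{\Lambda\psi(L)}V+\frac{Lk'(L)}\epsilon-D_e(\Lambda)\to0 .$$

**Proof:** The limit solves, on $[0,1]$,

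$$\hat h'=\Lambda\psi,\qquad\psi'=\tau\Big(\frac\gamma2(\hat h+VK_\tau)+2bK_\tau\psi\Big),\qquad\hat h(0)=-\frac{aV}2,\quad\psi(0)=-\frac V2 .$$

It is nonzero, so $V\ne0$. Since $K_\tau''=2\tau bK_\tau K_\tau'$, the function $\Phi=\hat h/V+K_\tau$ solves (1.4). Evaluating $\Phi$ and $\Phi'$ at $X=1$ completes the proof. ∎

**Lemma 5.3.** *If $\gamma>0$ and $\operatorname{Re}\lambda\ge0$, then in case II the problem (2.3)–(2.4) has no nonzero solution for small $\epsilon$.*

**Proof:** Suppose it has one, and take $N=1$. By (5.1), $\sup(|\psi|+|\hat h|)\ge c_0$. Center the variable $X$ at a point where this supremum is attained. The limit is a nonzero bounded solution of

$$\hat h'=\zeta\psi,\qquad\psi'=\tfrac12\gamma z\hat h,\qquad\zeta=\lim\lambda/|\lambda|,\quad z=\lim\epsilon|\lambda|\ell^2\in[0,1],$$

on an interval.

At a finite left endpoint $\hat h=0$, since $\epsilon/H\to0$. At a finite right endpoint either $\hat h=0$ or $\psi=0$, because in the even case $\psi(L)=-Vk'(L)/\lambda=O(1/|\Lambda|)$. If the interval is unbounded, then $z=1$, and bounded solutions decay exponentially at each infinite end. In every case

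$$\int|\hat h'|^2+\tfrac12\gamma z\zeta\int|\hat h|^2=0 .$$

The real part gives $\hat h'=0$. The left boundary condition, or the decay, then gives $\hat h=\psi=0$, a contradiction. ∎

**Lemma 5.4.** *One has $D_e(0)=\kappa\ne0$ and $D_o(0)=-a/2\ne0$. Each zero $\Lambda_0$ of $D_e$ or $D_o$ gives an eigenvalue $\lambda=\epsilon(\Lambda_0+o(1))/L$.*

**Proof:** At $\Lambda=0$ the solution of (1.4) is $\Phi=K_\tau-a/2$, which gives the two values.

Let $D_e(\Lambda_0)=0$, and let $\Lambda$ range over a small closed disc about $\Lambda_0$ which omits the origin. For $\lambda=\epsilon\Lambda/L$, the spatial exponents of (2.2) at $-\infty$ are close to $0,0,-2,-2$. The solutions lying in $L^2(\rho\,dx)$ therefore form a two-dimensional space which is analytic in $\Lambda$.

Those with $\eta'(L)=0$ are admissible, since $|\xi'(L)|=|Vs'(L)/\lambda|\le C\epsilon|V|$. By Lemma 5.2, the linear map from the two-dimensional space to $(V,\eta'(L))\in\mathbf C^2$ is injective for small $\epsilon$. Hence there is a unique solution with $V=1$ and $\eta'(L)=0$, and it is analytic in $\Lambda$.

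For this solution $\Lambda\varphi'(L)=\Lambda\psi(L)+Lk'(L)/\epsilon$. By Lemma 5.2 this converges to $D_e(\Lambda)$ uniformly on the disc. Hurwitz's theorem gives a zero of $\varphi'(L)$ which tends to $\Lambda_0$, and hence an even eigenfunction. For $D_o$, use $\eta(L)=0$ and $h(L)/\epsilon$ instead. ∎

## 6. Existence and stability of solitary waves

### 6.1 Existence

**Proof of Theorem 1.2:** Assume that $\epsilon^2L_0\to\tau$. Take $L=(1+\nu)L_0$ with $|\nu|\le\nu_0$. Here $\nu_0$ is so small that $K_\tau$ extends monotonically to $[0,1+\nu_0]$ with $|K_\tau|\le|m|$.

Lemmas 3.3 and 3.4 apply, with $\hat K(X)=K_\tau((1+\nu)X)$. Thus $K(L)\to K_\tau(1+\nu)$, and this limit changes sign at $\nu=0$ and vanishes nowhere else. By continuity in $L$, there are $\nu\to0$ for which $K(L)=0$.

By Lemma 3.4, $\sup|K|<M$ for small $\epsilon$, so the clipping is inactive and (2.1) holds. Even reflection about $x=L$ gives the pulse. The expansion of $\omega$ is in Lemma 3.4, and the converse is Corollary 3.5. ∎

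### 6.2 Zeros of $D_e$ and $D_o$

For $\tau=0$,

$$D_e=-m-\Lambda/2,\qquad D_o=-(a+\Lambda)/2.\tag{6.1}$$

In general, set $r=m-a/2$ and $W=1/|K_\tau'|$. The differential equation in (1.4) becomes

$$(W\Phi')'=\tfrac12\tau\gamma\Lambda W\Phi .\tag{6.2}$$

**Lemma 6.1.** *If $m<0$, then $D_e$ has a positive zero.*

**Proof:** Here $r<0$ and $D_e(0)=\kappa>0$. Suppose first that $\tau\gamma\ge0$. For large $\Lambda>0$ both $\Phi$ and $\Phi'$ start negative, and by (6.2) they remain so. Thus $D_e$ changes sign.

If $\tau\gamma<0$, Sturm comparison shows that the Prüfer angle of $\Phi$ at $X=1$ tends to infinity as $\Lambda\to+\infty$. This angle is continuous in $\Lambda$, so $\Phi'(1)$ vanishes for some $\Lambda>0$. ∎

**Lemma 6.2.** *Let $\sigma_0<0<m$. Then $D_o$ has no zero with $\operatorname{Re}\Lambda\ge0$. If $D_e$ has one, then $b,\tau,\theta>0$ and*

$$1<\chi\Big(1+\frac{\theta\tanh\theta-1}{\cosh^2\theta}\Big),\qquad\text{where}\quad 0<\chi:=1-\frac{a(a-\sigma_0)}{4bm}<1.\tag{6.3}$$

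**Proof:** Let $\Lambda$ be such a zero of either function. Then $\Lambda\ne0$, and $\tau>0$ by (6.1). Put $p=|K_\tau'(0)|$. Multiplying (6.2) by $\bar\Phi$ and integrating gives

$$W(0)\,r\Big(p+\frac\Lambda2\Big)=\int_0^1W|\Phi'|^2+\frac{\tau\gamma\Lambda}2\int_0^1W|\Phi|^2 .$$

Since $\Phi'(0)\ne0$, the real part shows that $r>0$. Then $\gamma=4m+a-\sigma_0>3a$, so $b>0$ and $\theta>0$. A direct calculation gives $\gamma r/(2bm)=\chi$.

Let $\Phi_0=r$ in the even case and $\Phi_0=rK_\tau/m$ in the odd case. This function solves (6.2) with $\Lambda=0$. It has the same value at $0$ as $\Phi$ and the same boundary condition at $1$. Pairing the equation for $\Phi-\Phi_0$ with its conjugate gives

$$-\int W|(\Phi-\Phi_0)'|^2=\frac{\tau\gamma\Lambda}2\int W\Phi\,\overline{(\Phi-\Phi_0)} .$$

Since $\operatorname{Re}(1/\Lambda)\ge0$, it follows that $\int W|\Phi|^2\le\int W\Phi_0^2$.

Green's identity gives

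$$W(0)\,r\Big(p+\Phi_0'(0)+\frac\Lambda2\Big)=\frac{\tau\gamma\Lambda}2\int W\Phi\Phi_0 .$$

Here $p+\Phi_0'(0)>0$, because $r<m$. Taking absolute values and dividing by $|\Lambda|/2$ yields

$$1<\frac{\tau\gamma}{rW(0)}\int_0^1W\Phi_0^2 .$$

Now $W$ is proportional to $\cosh^2\theta(1-X)$, and $\tau=\theta\tanh\theta/(bm)$. In the even case the last inequality is (6.3). In the odd case it reads

$$1<\chi\Big(1-\frac{\theta}{\sinh\theta\cosh\theta}\Big),$$

which is false. ∎

### 6.3 Stability

**Proof of Theorem 1.4:** The linearization is sectorial, and its essential spectrum is

$$\{\epsilon g(0)-\beta\nu^2\pm i(\nu^2+\omega):\nu\in\mathbf R\}.$$

Since $g(0)\to\sigma_0$, the pulse is unstable if $\sigma_0>0$. The other instability statements follow from Lemmas 5.4 and 6.1.

Suppose that $\sigma_0<0<m$ and that $D_e$ has no zero with $\operatorname{Re}\Lambda\ge0$. By Lemma 6.2 the same is true of $D_o$.

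Assume that for arbitrarily small $\epsilon$ there is a nonzero eigenvalue with $\operatorname{Re}\lambda\ge0$, or that zero has algebraic multiplicity greater than two. Proposition 2.1 gives nonzero solutions of (2.3)–(2.4). Lemma 4.3 shows that $\lambda=o(\epsilon)$, and Lemma 5.3 shows that $\Lambda$ is bounded.

In the odd case $h(L)=0$. In the even case (2.4) gives $\Lambda\psi(L)+VLk'(L)/\epsilon=0$. By Lemma 5.2, a limit of $\Lambda$ is a zero of $D_o$ or $D_e$ in the closed right half-plane. This is a contradiction.

Thus zero is a semisimple double eigenvalue. The rest of the spectrum lies to the left of the imaginary axis, and it is bounded away from the axis by sectoriality and the location of the essential spectrum.

The generalized principle of linearized stability [9, Theorem 2.1] now applies. It concerns an equilibrium of a parabolic equation which lies on a $C^1$ manifold of equilibria. If the tangent space is the kernel of the linearization, zero is semisimple, and the remaining spectrum lies strictly in the left half-plane, then nearby solutions converge exponentially to a point of the manifold. Apply it to (1.2) in the rotating frame, with base space $L^2$, domain $H^2$, phase space $H^1$, and manifold $\{e^{i\vartheta}U(\cdot-x_0)\}$. This proves (b).

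For (c) it suffices to rule out (6.3). That inequality fails if $\theta\tanh\theta=\tau bm\le1$. In general,

$$\frac{\theta\tanh\theta-1}{\cosh^2\theta}\le\sup_{\theta\ge1}4(\theta-1)e^{-2\theta}=2e^{-3}<\frac1{10}.$$

So (6.3) also fails if $\chi\le10/11$, that is, if $4bm\le11a(a-\sigma_0)$. ∎

**Proof of Theorem 1.5:** For small $a$ one has $b,m>0$. Put $z^2=1+\tau\gamma\Lambda/(2\theta^2)$. The solution of (6.2) with $\Phi'(1)=0$ is a multiple of

$$\frac{\cosh\theta z(1-X)}{\cosh\theta(1-X)} .$$

Thus, when $\cosh\theta z\ne0$, the equation $D_e(\Lambda)=0$ is

$$\frac rm\tanh\theta\,(z\tanh\theta z-\tanh\theta)=\frac1{\cosh^2\theta}+\frac b\gamma(z^2-1).\tag{6.4}$$

At $a=0$ this reduces to $2z\tanh\theta\tanh\theta z=z^2+1$. Set $\nu=e^{-\theta}$ and $z=1+\nu\zeta$. For bounded $\zeta$ and large $\theta$ the equation becomes

$$\tfrac12\zeta^2+4-\tfrac12\nu\zeta^3-4\theta\nu\zeta+O(\theta^2\nu^2)=0 .$$

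By Rouché's theorem it has simple roots $\zeta=\pm i\sqrt8+4(\theta-1)\nu+O(\theta^2\nu^2)$. For these roots

$$z^2-1=\pm4\sqrt2\,i\nu+8(\theta-2)\nu^2+O(\theta^2\nu^3).$$

For large $\theta$ the corresponding values of $\Lambda$ are non-real and have positive real part. With $\theta$ fixed they persist in (6.4) for small $a>0$, and Lemma 5.4 gives the eigenvalues.

For fixed $a>0$, Theorem 1.4(c) gives stability for small $\tau$. As $\tau\to\infty$ the right side of (6.3) tends to $1-a(a-\sigma_0)/(4bm)<1$. Lemma 6.2 and Theorem 1.4(b) therefore give stability for large $\tau$. ∎

**Proof of Corollary 1.6:** Here $\tau=0$ and $L=-(1+o(1))m/g_0$. For small $\epsilon$ the signs of $\sigma$ and $\sigma_0$ agree. Apply Theorem 1.4(a) and (c), and then Lemma 5.4 to the zeros of (6.1). ∎
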